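\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bone}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of stability and limit interchange\\ for a service system with on-demand agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the service system of Pang and Stolyar, in which a feedback rule adjusts the number of outstanding invitations to agents. Their main theorem says that the system is stable when the arrival rate is large, and that its fluid-scaled stationary distributions concentrate at the point with empty queues. Their proof uses fluid limits and follows a sampled Markov chain on several time scales.

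We obtain the theorem by applying the generator of the process to one explicit quadratic polynomial. The computation is valid for every arrival rate, and it removes the upper bound imposed on the feedback parameter $\ep$. It also shows that the mean queues grow at most like the square root of the arrival rate. This leads to a complete proof of the diffusion-scale limit interchange, which Pang and Stolyar only outlined.
\end{abstract}

\section{Introduction}

A call center that relies on highly paid specialists may prefer to invite them as demand arises, instead of keeping them on duty. Invitations are answered after a random delay. If too few are outstanding, customers wait, and if too many are outstanding, agents wait. Pang and Stolyar \cite{PS} analyze a feedback scheme that strikes this balance without knowing the customer arrival rate $\Lambda$.

Their model is a continuous-time Markov chain $(Y,X)$, where $Y$ is the agent queue minus the customer queue and $X$ counts the outstanding invitations. While $X$ is not too close to zero, the mean drift is that of a stable linear system with equilibrium $(0,\Lambda/\beta)$. The difficulty is the constraint $X\ge0$. When many agents are waiting and $X=0$, the scheme has no invitations left to withdraw, and the agent queue drains only at rate $\Lambda$, however long it is.

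The main theorem of \cite{PS} (Theorem 2, both there and below) states that the chain is positive recurrent for large $\Lambda$, and that in steady state its distance from equilibrium is $o(\Lambda)$ in probability. The purpose of this paper is to prove that theorem by a direct computation.

\subsection{Contributions and comparisons}

The proof in \cite{PS} first establishes convergence to fluid limits. It shows that these are globally stable, using a norm built from the real eigenvectors of the drift matrix, which is why $\ep<\gamma^2\beta/4$ is assumed there. The process is then sampled at stopping times. The drift of the squared norm along the sampled chain is estimated by further limit arguments, on time scales that depend on the distance to the boundary. Finally, the estimate is carried back to continuous time and combined with fluid stability.

We keep the idea from \cite{PS} of a quadratic function that decreases both in the interior and along the boundary, but we need none of these steps. The generator acts on a quadratic function by an exact formula. For our function the drift is quadratically negative in the interior and linearly negative on the boundary, and Foster's criterion does not require these two rates to be comparable. The resulting statement is stronger than that of \cite{PS} in three respects.\\
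1) Stability holds for every $\Lambda>0$.\\
2) The condition $\ep<\gamma^2\beta/4$ is dropped.\\
3) The mean stationary distance from equilibrium is $O(\sqrt\Lambda)$. This is the diffusion-scale tightness asserted in \cite[Theorem 4]{PS}, where it is explained, without the details, that it can be reached in two more stages by the methods of \cite{SY,St13}.

The tools are classical. Our Lyapunov function is a familiar one for a damped oscillator, and is used for Langevin dynamics in \cite{MSH}, for example. Passing from a generator inequality to a stationary moment bound is standard \cite{MT,GZ}. Single Lyapunov functions give diffusion-scale tightness for other many-server models in \cite{DDG,St14}. The general criterion of \cite{St14} requires a Lipschitz drift and bounded jump rates, so it does not cover this model. For extensions of the invitation model, Nguyen and Stolyar \cite{NS1,NS2} use common quadratic Lyapunov functions to prove stability of the fluid dynamics with the boundary removed; they do not prove positive recurrence. We identify the Gaussian limit by the transform method \cite{HM}, which was applied to matching queues in \cite{VM}. Our contribution is the observation that the oscillator function controls the unscaled chain at the boundary as well, uniformly in $\Lambda$ (Lemma~\ref{lem-drift}).

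\subsection{Organization of the paper}

Section~\ref{sec-model} recalls the model, and section~\ref{sec-main} states the results. The whole proof of the main theorem is in sections~\ref{sec-V} and~\ref{sec-stab}. Section~\ref{sec-fluid}, which is not used elsewhere, recovers the fluid limit theorem of \cite{PS} for all $\ep>0$. Section~\ref{sec-diff} treats the diffusion scale, and section~\ref{sec-disc} contains closing remarks.

\subsection{Basic notation and conventions}

Vectors are rows, with scalar product $a\cdot b$ and Euclidean norm $\|a\|$. We write $a^+=\max\{a,0\}$, $a^-=(-a)^+$, $a\wedge b=\min\{a,b\}$ and $\Z_+=\{0,1,\dots\}$. Convergence in distribution is denoted by $\Rightarrow$, and u.o.c.\ stands for uniformly on compact time intervals. For a Markov chain $S$, the random variable $S(\infty)$ has its stationary distribution.

We call a countable chain \emph{positive recurrent} if it is non-explosive and has a positive recurrent state that is reached in finite mean time from every state. Such a chain has exactly one closed communicating class and exactly one stationary distribution. For irreducible chains this is the usual definition.

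\section{Model and algorithm}\label{sec-model}

We study Scheme B of \cite{PS}. Its parameters are $\Lambda,\beta,\ep>0$ and, as in \cite{PS}, an integer $\gamma\ge1$. In state $(y,x)\in\Z\times\Z_+$ the following events can occur.
\begin{center}
\begin{tabular}{lll}
event & jump & rate\\ \hline
a customer arrives & $\Delta_1=(-1,\gamma)$ & $a_1=\Lambda$\\
an agent accepts & $\Delta_2=(1,-\gamma)$ & $a_2=\beta x$\\
an invitation is added & $\Delta_3=(0,1)$ & $a_3=\ep y^-$\\
an invitation is withdrawn & $\Delta_4=(0,-1)$ & $a_4=\ep y^+$
\end{tabular}
\end{center}
A jump that would make $x$ negative is \emph{truncated}: the new value of $x$ is $0$. The set $\{x+\gamma y\ge\gamma\}$ cannot be left, which is why our definition of positive recurrence allows transient states.

We mostly use the centered coordinates
\[
s=(y,u),\qquad u=x-\Lambda/\beta,
\]
and write $S=(Y,U)$ for the centered process. Without truncation, its mean drift would be
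\begin{equation}\label{eq-A}
\sum_{j=1}^4a_j\Delta_j=(\beta u,\,-\gamma\beta u-\ep y)=sA,
\qquad
A=\begin{bmatrix}0&-\ep\\ \beta&-\gamma\beta\end{bmatrix}.
\end{equation}
Let $L$ be the generator of $S$. For a function $g$ on $\R^2$, let
\[
L_0g(s)=\sum_{j=1}^4a_j\,[g(s+\Delta_j)-g(s)]
\]
be the same expression with truncation ignored.

\section{Main Results}\label{sec-main}

Fix $\la,\beta,\gamma,\ep$, with no relation imposed among them. For $r>0$, let $S^r=(Y^r,U^r)$ be the centered process with $\Lambda=\la r$. Its fluid and diffusion scalings are
\[
\bar S^r=S^r/r,\qquad \hat S^r=S^r/\sqrt r .
\]
The first statement extends Theorem 1 and Lemma 5 of \cite{PS}.

\begin{thm}\label{th-fluid}
Suppose the initial states are deterministic and $\bar S^r(0)\to s(0)$ as $r\to\infty$. On a suitable common probability space, $\bar S^r\to s$ u.o.c.\ with probability one. Here $s=(y,u)$ is the unique locally Lipschitz path from $s(0)$ such that $u\ge-\la/\beta$ and, at each $t>0$ where $s$ is differentiable,
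\begin{equation}\label{eq-fluid}
y'=\beta u,\qquad
u'=\begin{cases}-\gamma\beta u-\ep y,& u>-\la/\beta,\\ (\gamma\la-\ep y)^+,& u=-\la/\beta.\end{cases}
\end{equation}
Uniformly over $s(0)$ in a bounded set, $s(t)$ is bounded and tends to $0$ as $t\to\infty$.
\end{thm}

The next statement is the main theorem. It contains Theorem 2 of \cite{PS}.

\begin{thm}\label{th-main}
For every $r>0$, the chain $(Y^r,X^r)$ is positive recurrent. There is a constant $K$, depending only on $\beta,\gamma,\ep$, such that
\begin{equation}\label{eq-main}
\E\|S^r(\infty)\|\le K\sqrt{\la r}\qquad\text{whenever }\la r\ge1 .
\end{equation}
In particular, as $r\to\infty$ the stationary distributions of $\bar S^r$ converge to the unit mass at $(0,0)$.
\end{thm}

The last statement contains Theorem 4 of \cite{PS}.

\begin{thm}\label{th-diff}
The family $\{\hat S^r(\infty):\la r\ge1\}$ is tight. As $r\to\infty$ it converges in distribution to the centered Gaussian law with covariance matrix
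\[
\Sigma=\frac{\la}{\beta^2\gamma}\begin{bmatrix}\beta&-\beta\gamma\\ -\beta\gamma&\beta\gamma^2+\ep\end{bmatrix}.
\]
This is the stationary law of the diffusion $d\hat S=\hat SA\,dt+\sigma\,dW$, where $\sigma=\sqrt{2\la}\,(-1,\gamma)$ and $W$ is a standard one-dimensional Brownian motion.
\end{thm}

\section{Fluid scale analysis}

Theorems~\ref{th-fluid} and~\ref{th-main} are proved independently of each other, with the same Lyapunov function.

\subsection{The Lyapunov function}\label{sec-V}

Along the linear flow $s'=sA$ we have $y'=\beta u$ and $(u+\gamma y)'=-\ep y$. Hence
\[
\big(\ep y^2+\beta u^2\big)'=-2\beta^2\gamma u^2,
\qquad
\big(\ep y^2+\beta(u+\gamma y)^2\big)'=-2\beta\gamma\ep y^2 .
\]
Each derivative controls one coordinate, so we add the two functions:
\[
V(y,u)=2\ep y^2+\beta u^2+\beta(u+\gamma y)^2 .
\]
This positive definite quadratic form satisfies
\begin{equation}\label{eq-V}
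\nabla V(s)\cdot sA=-2\beta\gamma\,(\ep y^2+\beta u^2).
\end{equation}

\subsection{Proof of Theorem \ref{th-fluid}}\label{sec-fluid}

We use the standard Gronwall argument \cite[Chapter 11]{EK}, together with the reflection map. For a path $z=(z_1,z_2)$ with $z_2(0)\ge-\la/\beta$, put
\[
\Gamma z=(z_1,z_2+\ell),\qquad \ell(t)=\sup_{v\le t}\,(-\la/\beta-z_2(v))^+ .
\]
The map $\Gamma$ is $2$-Lipschitz for the supremum norm on every interval $[0,t]$. By Picard iteration, the equation
\begin{equation}\label{eq-fixed}
s=\Gamma\Big(s(0)+\int_0^{\cdot}s(v)A\,dv\Big)
\end{equation}
has a unique continuous solution, and this solution is locally Lipschitz.

Let $t>0$ be a point of differentiability of the solution. If $u(t)>-\la/\beta$, then $\ell'(t)=0$. If $u(t)=-\la/\beta$, then $u$ has a minimum at $t$, so
\begin{equation}\label{eq-bdry}
u'=0,\qquad \gamma\la-\ep y=-\ell'\le0 .
\end{equation}
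Thus \eqref{eq-fluid} holds. Conversely, for any path as in the theorem, $u(t)-u(0)+\int_0^t(\gamma\beta u+\ep y)\,dv$ is continuous, nondecreasing, zero at $t=0$, and increases only when $u=-\la/\beta$. By Skorokhod's lemma \cite[Lemma 3.6.14]{KS}, these properties and $u\ge-\la/\beta$ characterize $\ell$. So the path solves \eqref{eq-fixed}, which proves uniqueness.

Now take independent unit-rate Poisson processes $N_1,\dots,N_4$. In the $r$-th system, let the number of events of type $j$ by time $t$ be $N_j(T_j^r(t))$, where $T^r_j(t)=\int_0^ta_j(S^r(v))\,dv$. Truncating the jumps of a step function is the same as applying $\Gamma$, so \eqref{eq-A} gives
\[
\bar S^r=\Gamma\Big(\bar S^r(0)+\int_0^{\cdot}\bar S^r(v)A\,dv+M^r\Big),
\qquad
M^r=\frac1r\sum_j\big[N_j(T^r_j)-T^r_j\big]\Delta_j .
\]
Fix $T$, and let $\tau^r=T\wedge\inf\{t:\|\bar S^r(t)-s(t)\|\ge1\}$. Before $\tau^r$ all rates are $O(r)$, so the strong law for the $N_j$ gives $\sup_{t\le\tau^r}\|M^r(t)\|\to0$ almost surely. By Gronwall's inequality,
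\[
\sup_{t\le\tau^r}\|\bar S^r(t)-s(t)\|\le 2e^{2\|A\|T}\Big(\|\bar S^r(0)-s(0)\|+\sup_{t\le\tau^r}\|M^r(t)\|\Big)\to0,
\]
where $\|A\|$ is the operator norm. Hence $\tau^r=T$ for large $r$, and the convergence follows.

Finally, consider $V(s(t))$ at a point of differentiability of $s$. Off the boundary, \eqref{eq-V} gives $V'\le-\eta V$ for a constant $\eta>0$. On the boundary, \eqref{eq-bdry} gives
\[
V'=-\la\,(4\ep y+2\beta\gamma^2y-2\gamma\la)\le-2\gamma\la^2 .
\]
So $V'\le-\min\{\eta V,2\gamma\la^2\}$ almost everywhere, which proves the last assertion. \hfill$\Box$

\subsection{Proof of Theorem \ref{th-main}}\label{sec-stab}

We work with the unscaled chain, for an arbitrary $\Lambda>0$. Let $B=\{x=0,\ y>0\}$ be the set of states in which withdrawals are blocked, and put
\[
f=u^2+y^2\ \text{ off }B,\qquad f=u^2+\Lambda y\ \text{ on }B .
\]

\begin{lem}\label{lem-drift}
There are $c,C>0$, depending only on $\beta,\gamma,\ep$, such that in every state
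\[
LV\le C(1+\Lambda)-cf .
\]
\end{lem}

\begin{proof}
Since $V$ is a quadratic form, $V(s+\Delta)-V(s)=\nabla V(s)\cdot\Delta+V(\Delta)$. We have $V(\Delta_1)=V(\Delta_2)=\kappa$, where $\kappa=2\ep+\beta\gamma^2$, and $V(\Delta_3)=V(\Delta_4)=2\beta$.

\emph{On $B$}, only arrivals change the state, and $\beta u=-\Lambda$. Therefore
\[
LV=\Lambda\,(-4\ep y+2\beta\gamma u+\kappa)=-4\ep\Lambda y-2\beta^2\gamma u^2+\kappa\Lambda .
\]

\emph{Off $B$}, we start from \eqref{eq-A} and \eqref{eq-V}, which give
\[
L_0V=-2\beta\gamma\,(\ep y^2+\beta u^2)+\kappa\,(2\Lambda+\beta u)+2\beta\ep|y| .
\]
Here only an acceptance can be truncated. This requires $x<\gamma$, so its rate is at most $\beta\gamma$. Truncation raises the endpoint of the jump by at most $\gamma$, through points $(y+1,v)$ with $v\le-\Lambda/\beta<0$. At such points
\[
\frac{\partial V}{\partial u}(y+1,v)=4\beta v+2\beta\gamma(y+1)\le2\beta\gamma\,(|y|+1).
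\]
Hence $LV\le L_0V+2\beta^2\gamma^3(|y|+1)$. The coefficients of $u$ and $|y|$ in this bound do not involve $\Lambda$. Absorbing these terms into half of the negative quadratic term, we get
\[
LV\le-\beta\gamma\,(\ep y^2+\beta u^2)+2\kappa\Lambda+C_0,\qquad C_0=C_0(\beta,\gamma,\ep).
\]
In both cases the claim holds with $c=\min\{4\ep,\beta\gamma\ep,\beta^2\gamma\}$ and $C=\max\{2\kappa,C_0\}$.
\end{proof}

It remains to apply Foster's criterion (cf.\ \cite{MT,GZ}). We include its usual proof because our chain has transient states.

\begin{lem}\label{lem-foster}
Consider a countable continuous-time chain $S$ with generator $L$, with finitely many transitions out of each state, and with a state $o$ that is accessible from every state. Suppose that $LV\le b-h$, where $b>0$ is a constant and $V,h\ge0$ have finite sublevel sets. Then $S$ is positive recurrent and $\E h(S(\infty))\le b$.
\end{lem}

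\begin{proof}
Start from $s$, and let $\tau_n$ be the exit time from the finite set $\{V\le n\}$. For every bounded stopping time $\rho\le\tau_n$, Dynkin's formula gives
\begin{equation}\label{eq-dynkin}
\E V(S(\rho))+\E\int_0^\rho h(S(t))\,dt\le V(s)+b\,\E\rho .
\end{equation}
In particular $n\pr\{\tau_n\le t\}\le V(s)+bt$, so there is no explosion. By Fatou's lemma, \eqref{eq-dynkin} then holds for all bounded stopping times.

Let $\tau$ be the hitting time of the finite set $F=\{h\le b+1\}$. Taking $\rho=\tau\wedge t$ and letting $t\to\infty$ gives $\E\tau\le V(s)$. From $F$, make repeated trials, each of which runs the chain for one time unit and then waits until it is in $F$. A trial has mean length at most $1+\E V(S(1))\le1+b+\max_FV$. It visits $o$ with probability bounded away from zero, since $F$ is finite. So $o$ is reached in finite mean time from every state. As $o$ has finitely many successors, it is positive recurrent.

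The law of $S(t)$ therefore converges to the stationary distribution. Take $\rho=t$ in \eqref{eq-dynkin}, divide by $t$, and apply Fatou's lemma to get $\E h(S(\infty))\le b$.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem \ref{th-main}.}
The state $(y,x)=(1,0)$ is accessible from every state. Indeed, arrivals make $y<0$, added invitations then make $x>\gamma(1-y)$, acceptances bring $y$ to $1$, and withdrawals bring $x$ to $0$. Both $V$ and $f$ have finite sublevel sets. By Lemmas~\ref{lem-drift} and~\ref{lem-foster}, with $h=cf$, the chain is positive recurrent for every $\Lambda>0$, and
\begin{equation}\label{eq-f}
\E f(S(\infty))\le C_1\Lambda\quad\text{for }\Lambda\ge1,\qquad C_1=2C/c .
\end{equation}
For $\Lambda\ge1$ we have $|y|+|u|\le2\sqrt\Lambda+f/\sqrt\Lambda$ in every state. This follows from $|a|\le\sqrt\Lambda+a^2/\sqrt\Lambda$ and, on $B$, from $y\le\sqrt\Lambda\,y$. Taking expectations proves \eqref{eq-main} with $K=2+C_1$. In particular, $\E\|\bar S^r(\infty)\|\le K\sqrt{\la/r}\to0$. \hfill$\Box$

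\section{Diffusion scale analysis}\label{sec-diff}

\emph{Proof of Theorem \ref{th-diff}.}
All variables in this proof are in steady state, and we omit the argument $\infty$. Tightness follows from \eqref{eq-main}. Moreover, by \eqref{eq-f},
\begin{equation}\label{eq-split}
\E\big[(U^r)^2+(Y^r)^2\bone_{B^c}\big]\le C_1\la r,\qquad \E\big[Y^r\bone_B\big]\le C_1 .
\end{equation}
Thus $\hat S^r$ is the sum of a term bounded in $L^2$ and a term tending to $0$ in $L^1$. It is therefore uniformly integrable along any sequence $r\to\infty$. Take such a sequence with $\hat S^r\Rightarrow Z$. Then $\E\|Z\|<\infty$, and $\varphi(\theta)=\E e^{i\theta\cdot Z}$ is continuously differentiable.

Fix $\theta\in\R^2$, and let $g(s)=e^{i\theta\cdot s/\sqrt r}$ and $p=\theta_1-\gamma\theta_2$. Since $g$ is bounded and the total jump rate has finite stationary mean, the balance equations give $\E Lg(S^r)=0$. The two kinds of truncated jumps contribute
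\[
|Lg-L_0g|\le\|\theta\|\,r^{-1/2}\,(\beta\gamma^2+\ep y\bone_B),
\]
so $\E L_0g(S^r)\to0$ by \eqref{eq-split}. By Taylor's formula and \eqref{eq-A},
\[
L_0g(S^r)=e^{i\theta\cdot\hat S^r}\Big[\,i\theta\cdot\hat S^rA-\sum_j\frac{a_j}{2r}\big((\theta\cdot\Delta_j)^2+O(r^{-1/2})\big)\Big],
\]
where the $O(r^{-1/2})$ terms are deterministic. By \eqref{eq-main}, $(a_1,\dots,a_4)/r\to(\la,\la,0,0)$ in $L^1$. Taking expectations and using uniform integrability, we obtain
\begin{equation}\label{eq-phi}
\nabla\varphi(\theta)\cdot\theta A^T=\la p^2\varphi(\theta).
\end{equation}

Let $Q(\theta)=\theta\Sigma\theta^T=\frac{\la}{\beta^2\gamma}(\beta p^2+\ep\theta_2^2)$. Along the flow $\theta'=\theta A^T$ we have $\theta_2'=\beta p$ and $p'=-\ep\theta_2-\gamma\beta p$, so $Q'=-2\la p^2$. By \eqref{eq-phi}, $\varphi e^{Q/2}$ is constant along this flow. Every trajectory tends to $0$, because $A$ has negative trace and positive determinant. Hence $\varphi e^{Q/2}\equiv1$, and every subsequential limit is the stated Gaussian law.

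In matrix form, the identity $Q'=-2\la p^2$ reads $\Sigma A+A^T\Sigma+\sigma^T\sigma=0$. Since $A$ is stable, this equation determines the covariance of the centered Gaussian stationary law of the linear diffusion \cite[Section 5.6]{KS}. \hfill$\Box$

\section{Discussion and further work}\label{sec-disc}

{\bf Summary.}
Stability and both limit interchanges follow from the single inequality of Lemma~\ref{lem-drift}. The uniform integrability in section~\ref{sec-diff} also gives the size of the queues: the mean customer queue $\E Y^-$ and the mean agent queue $\E Y^+$ are both asymptotic to $\sqrt{\Lambda/(2\pi\beta\gamma)}$ as $\Lambda\to\infty$, for every fixed $\ep>0$.

\medskip\noindent
{\bf Future work.}
In the models of \cite{NS1,NS2}, agents may return after service, and the drift is only piecewise linear. Those papers conjecture that local stability of the fluid limits implies global stability. It is natural to ask when their common quadratic Lyapunov functions can be chosen to decrease on the blocked part of the boundary as well, as $V$ does here.

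\begin{thebibliography}{99}

\bibitem{DDG} J.~G. Dai, A.~B. Dieker and X.~Gao. Validity of heavy-traffic steady-state approximations in many-server queues with abandonment. arXiv:1306.5346.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{GZ} P.~W. Glynn and A.~Zeevi. Bounding stationary expectations of Markov processes. In \emph{Markov Processes and Related Topics}, IMS Collections 4 (2008), 195--214.

\bibitem{HM} D.~Hurtado-Lange and S.~T. Maguluri. Transform methods for heavy-traffic analysis. arXiv:1811.05595.

\bibitem{KS} I.~Karatzas and S.~E. Shreve. \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{MSH} J.~C. Mattingly, A.~M. Stuart and D.~J. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \emph{Stochastic Process. Appl.} 101 (2002), 185--232.

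\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.} 25 (1993), 518--548.

\bibitem{NS1} L.~M. Nguyen and A.~L. Stolyar. A service system with randomly behaving on-demand agents. arXiv:1603.03413.

\bibitem{NS2} L.~M. Nguyen and A.~L. Stolyar. A queueing system with on-demand servers: local stability of fluid limits. arXiv:1609.02611.

\bibitem{PS} G.~Pang and A.~L. Stolyar. A service system with on-demand agent invitations. arXiv:1409.7380.

\bibitem{St13} A.~L. Stolyar. Diffusion scale tightness of invariant distributions of a large-scale flexible service system. arXiv:1301.5838.

\bibitem{St14} A.~L. Stolyar. Tightness of stationary distributions of a flexible-server system in the Halfin--Whitt asymptotic regime. arXiv:1403.4896.

\bibitem{SY} A.~L. Stolyar and E.~Yudovina. Tightness of invariant distributions of a large-scale flexible service system under a priority discipline. arXiv:1201.2978.

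\bibitem{VM} S.~M. Varma and S.~T. Maguluri. A heavy traffic theory of matching queues. arXiv:2110.10375.

\end{thebibliography}

\end{document}
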